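\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
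\newcommand{\SF}{\mathscr{S}}
\newcommand{\ee}[1]{\mathrm{e}\!\left(#1\right)}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Shintani--Faddeev limit formula]{The Shintani--Faddeev limit formula: Stark invariants as periods of a signed Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kopp's formula expressing the Stark class invariants of a real quadratic field through limits of ratios of $q$-Pochhammer symbols. The odd part of the logarithmic derivative of the $q$-Pochhammer symbol is a weight two Eisenstein series with a sign inserted. Replacing this sign by one that is invariant under a unit changes the series by a function holomorphic at the real quadratic point, and Hecke's unfolding turns the period of the new series into the zeta value. The proof determines the root of unity in the formula and applies to all orders and to imprimitive classes. It uses no continued fractions, no double sine function, and no earlier limit formula.
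\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kronecker's second limit formula evaluates the derivative at $s=0$ of a partial zeta function of an imaginary quadratic field in terms of a product of two $q$-Pochhammer symbols. Kopp \cite[Thm.~1.1]{kopp} proved a real quadratic counterpart, in which the product is replaced by the limit of a ratio of two such symbols at a real quadratic point. His proof starts from Shintani's limit formula and telescopes a product of double sine values along a continued fraction.

We prove the formula directly. The analytic results that we quote are Poisson summation, Abel's theorem for Dirichlet series, and the classical product formula and transformation laws of Jacobi's theta function.

\subsection{The Shintani--Faddeev modular cocycle}

Put $\ee{z}=e^{2\pi i z}$, and let $\HH$ be the upper half plane. For $\br=\col{r_1}{r_2}\in\Q^2\setminus\Z^2$ and $\tau\in\HH$, let
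\[
\varpi_\br(\tau)=\prod_{k=0}^\infty\bigl(1-\ee{(k+r_2)\tau-r_1}\bigr),
\qquad
\Gamma_\br=\{A\in\SL_2(\Z):A\br-\br\in\Z^2\}.
\]
No factor of the product vanishes on $\HH$. The \textit{Shintani--Faddeev modular cocycle}, written in \cite{kopp} with the Hebrew letter shin, is
\[
\SF^\br_A(\tau)=\frac{\varpi_\br(A\cdot\tau)}{\varpi_\br(\tau)}\qquad(A\in\Gamma_\br).
\]
Its values at real points are defined by analytic continuation. The continuation that we need will come out of the proof.

\subsection{Ray classes and partial zeta functions}

We follow the definitions of \cite{kopp}. Let $F\subset\R$ be a real quadratic field with conjugation $x\mapsto x'$, and let $\infty_1,\infty_2$ be the places given by $x\mapsto x$ and $x\mapsto x'$. Let $\OO$ be an order of $F$ and $\fm$ a nonzero proper ideal of $\OO$. Let $\OO_S$ be the localization of $\OO$ at $S=\{t\in\OO:t\OO+\fm=\OO\}$. An invertible fractional ideal $\fb$ is \textit{coprime to $\fm$} if $\fb\OO_S=\OO_S$.

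Let $\Sigma\subseteq\{\infty_1,\infty_2\}$. Two invertible fractional ideals $\fa_1,\fa_2\subseteq\OO_S$ lie in the same \textit{ray class modulo $\fm\Sigma$} if $\fa_i=x_i\fc$ for an invertible fractional ideal $\fc\subseteq\OO_S$ and elements $x_1,x_2\in\OO_S$ such that
\[
x_1-x_2\in\fm\OO_S\quad\text{and}\quad x_1/x_2\text{ is positive at the places in }\Sigma.
\]
The ray classes form a monoid. A class is \textit{primitive} if it contains an ideal coprime to $\fm$. It is a \textit{zero class} if one of its ideals is contained in $\fm$. (For $\fm=\OO$ there would be only zero classes.)

Let $\fR$ be the class modulo $\fm\infty_2$ of $t\OO$, where $t\in-1+\fm$ and $t'>0$. For a class $\fA$ modulo $\fm\infty_2$ and $\re(s)>1$, the \textit{differenced partial zeta function} is
\[
Z_{\fm\infty_2}(s,\fA)=\sum_{\fa\in\fA,\ \fa\subseteq\OO}\Nm(\fa)^{-s}-\sum_{\fa\in\fR\fA,\ \fa\subseteq\OO}\Nm(\fa)^{-s}.
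\]

\subsection{The multiplier characters}

Let $\eta$ be Dedekind's eta function, and let
\[
\theta_\br(\tau)=\sum_{k\in r_2+\frac12+\Z}\ee{\tfrac12k^2\tau+k\left(\tfrac12-r_1\right)}.
\]
The characters $\psi^2$ of $\SL_2(\Z)$ and $\chi_\br$ of $\Gamma_\br$ are determined, for $A=\mat abcd$, by
\begin{equation}\label{eq:chars}
\eta(A\cdot\tau)^2=\psi^2(A)\,(c\tau+d)\,\eta(\tau)^2,
\qquad
\frac{\theta_\br}{\eta}(A\cdot\tau)=(\psi^2\chi_\br)(A)\,\frac{\theta_\br}{\eta}(\tau).
\end{equation}
Lemma~\ref{lem:theta} proves the second law, together with the closed formula\footnote{Here $k_1r_2-k_2r_1=\det(A\br,\br)$. The closed formula in the introduction of \cite{kopp} has the opposite sign before this determinant. The sign in \eqref{eq:chi} is the one required by the transformation law stated there, and it agrees with the numerical example there; see Section~\ref{sec:example}.}
\begin{equation}\label{eq:chi}
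\chi_\br(A)=(-1)^{k_1+k_2+k_1k_2}\,\ee{\frac{k_1r_2-k_2r_1}{2}},\qquad\col{k_1}{k_2}=A\br-\br.
\end{equation}

\subsection{Main result: the limit formula}

\begin{thm}[Kopp]\label{thm:main}
Let $\fA$ be a ray class modulo $\fm\infty_2$ that is not a zero class. Let $\fb$ be an invertible ideal, coprime to $\fm$, whose ordinary ideal class is inverse to that of $\fA$. Write $\fb\fm=\alpha(\beta\Z+\Z)$ with $\alpha$ totally positive and $\beta>\beta'$. Choose $\br\in\Q^2$ so that $\gamma=\alpha(r_2\beta-r_1)$ satisfies
\[
\gamma\in\fb,\qquad\gamma\fb^{-1}\in\fA,\qquad\gamma'>0.
\]
Let $A\in\Gamma_\br$ generate, up to sign, the stabilizer of $\beta$ in $\Gamma_\br$, with $A\col\beta1=\lambda\col\beta1$ and $\lambda>1$. Let $n=2/|\phi^{-1}(\fA)|$, where $\phi$ is the natural map from classes modulo $\fm\infty_1\infty_2$ to classes modulo $\fm\infty_2$. Let $\kappa$ be the least positive integer with $\lambda^\kappa\in\OO$.

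Then $\SF^\br_A$ continues holomorphically to a neighborhood of $\beta$, so that
\[
\SF^\br_A(\beta)=\lim_{y\to0^+}\frac{\varpi_\br(A\cdot(\beta+iy))}{\varpi_\br(\beta+iy)},
\]
and
\begin{equation}\label{eq:main}
\exp\!\left(\frac n\kappa\,Z'_{\fm\infty_2}(0,\fA)\right)=(\psi^{-2}\chi_\br^{-1})(A)\;\SF^\br_A(\beta)^2.
\end{equation}
We have $\kappa=1$ whenever $\fm$ is invertible (in particular, whenever $\OO$ is maximal), and also whenever $\fA$ is primitive.
\end{thm}

\begin{rmk}\label{rmk:kappa}
In \cite[Thm.~1.1]{kopp} the formula is printed without $\kappa$. This can matter only for imprimitive classes of a non-invertible modulus. When $\kappa>1$, equation \eqref{eq:main} shows that the printed formula holds exactly when $Z'_{\fm\infty_2}(0,\fA)=0$, and Section~\ref{sec:example} shows that it can fail. Thus Theorem~\ref{thm:main} gives the printed formula in every case in which it is true, and corrects it in the others. The convention $\gamma\in\fb$ is that of \cite[Thm.~3.14]{kopp}.
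\end{rmk}

The ideals serve only to specify a coset of a lattice in $F$. The analytic content is the following statement.

\begin{thm}\label{thm:coset}
Let $\beta>\beta'$ be conjugate real quadratic numbers and $\br\in\Q^2\setminus\Z^2$. Let $A\in\Gamma_\br$ satisfy $A\col\beta1=\lambda\col\beta1$ with $\lambda>1$. Put
\[
X=r_2\beta-r_1+\beta\Z+\Z,\qquad
D(s)=\sum_{x\in X/\langle\lambda\rangle}\frac{\sgn(x')}{|xx'|^s}\quad(\re(s)>1).
\]
Then $D$ continues to an entire function with $D(0)=0$, the function $\SF^\br_A$ continues holomorphically to a neighborhood of $\beta$, and
\[
\SF^\br_A(\beta)^2=(\psi^2\chi_\br)(A)\,\exp\bigl(D'(0)\bigr).
\]
\end{thm}

The idea is to write $\varpi_\br^2=(\varpi_\br\varpi_{-\br})\cdot(\varpi_\br/\varpi_{-\br})$. Up to elementary factors, the product is $\theta_\br/\eta$, which supplies the root of unity, and the logarithmic derivative of the quotient is
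\[
\frac1{2\pi i}\sum_{v_1,v_2}\bigl(-\sgn v_1\bigr)\frac{\ee{-v_1r_1-v_2r_2}}{(v_1\tau+v_2)^2}.
\]
Now replace $-\sgn v_1$ by $\sgn(v_1\beta'+v_2)$. The terms that change have no pole to the right of $\beta'$, so they contribute nothing to $\int_\tau^{A\cdot\tau}$ in the limit $\tau\to\beta$. The new series is invariant under $A$ in weight two, and its integral from $\tau$ to $A\cdot\tau$ unfolds to a Dirichlet series at $s=1$. By the functional equation, this value is $D'(0)$.

\subsection{Prior work}

Shintani \cite{shintani} expressed the derivatives at $s=0$ through the double gamma function. Tangedal \cite{tangedal} and Yamamoto \cite{yamamoto1} arranged his formula along a continued fraction and separated the contributions of the two real places. Yamamoto \cite{yamamoto2} saw in an example that the resulting product telescopes to a limit of absolute values of $q$-Pochhammer ratios, and Yalkinoglu \cite{yalkinoglu} proved this in a family of cases. The general formula, with its root of unity, is due to Kopp \cite{kopp}. The shortest earlier derivation that we know is that of Radchenko and Wheeler \cite[\S2.3]{rw}. It treats absolute values for maximal orders, and it quotes the cone decomposition, Shintani's evaluation, and Yamamoto's separation theorem. We use none of these results.

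The devices that we do use have a history. Unfolding an Eisenstein series along a closed geodesic is Hecke's method, and so is the proof of the functional equation in Section~\ref{sec:fe}; see \cite[Ch.~II]{siegel}. The telescoping rational kernel and the summation by increasing norm in Section~\ref{sec:unfold} are features of Sczech's Eisenstein cocycle \cite{sczech1}; Sczech also gave a different formula for Stark units \cite{sczech2}. Arakawa \cite{arakawa} had already connected the invariants with the transformation law of Eisenstein-like series taken over half a lattice. Sums over a cone that extend to a cut plane are familiar from period functions \cite{lz}, and cutting out a cone with two signs is familiar from indefinite theta series \cite{zwegers}. Pairing $\br$ with $-\br$ to find the root of unity is an idea from \cite{kopp}. What we add is the exchange of signs described above, which lets Hecke's method act on the $q$-Pochhammer symbol itself.

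\subsection{Structure of this paper}

Section~\ref{sec:prelim} computes the theta multiplier and proves the one convergence lemma that we need. Section~\ref{sec:poch} differentiates the $q$-Pochhammer symbol, and Section~\ref{sec:zeta} writes $D'(0)$ as a period. Section~\ref{sec:end} deduces both theorems and gives an example.

\subsection{List of notation}\label{sec:notation}

From here through Section~\ref{sec:proofcoset}, the data $\beta,\br,A,\lambda,X$ are as in Theorem~\ref{thm:coset}.
\begin{itemize}
\item $\delta=\beta-\beta'>0$, and $\sgn(0)=0$.
\item For $B=\mat abcd\in\SL_2(\Z)$, we put $j_B(\tau)=c\tau+d$ and $B\cdot\tau=\frac{a\tau+b}{c\tau+d}$.
\item For a column vector $\bu$, we put $z_\bu(\tau)=u_2\tau-u_1$. For a row vector $\bv$, we put $\ell_\bv(\tau)=v_1\tau+v_2$. Direct calculation gives
\begin{equation}\label{eq:equiv}
z_{B\bu}(B\cdot\tau)=\frac{z_\bu(\tau)}{j_B(\tau)},\qquad
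\ell_{\bv B}(\tau)=j_B(\tau)\,\ell_\bv(B\cdot\tau).
\end{equation}
We have $j_A(\beta)=\lambda$ and $j_A(\beta')=\lambda'=\lambda^{-1}$. In particular, $\lambda X=X$.
\item For a row vector $\bv\in\Z^2$, we put
\[
\xi(\bv)=\ee{-\bv\br},\quad
N(\bv)=|\ell_\bv(\beta)\ell_\bv(\beta')|,\quad
w_0(\bv)=\sgn v_1,\quad
w_1(\bv)=\sgn\ell_\bv(\beta').
\]
The functions $\xi$, $N$ and $w_1$ are invariant under $\bv\mapsto\bv A$.
\item A sum over $\bv\bmod A$ runs over the orbits of $\langle A\rangle$ on the nonzero row vectors in $\Z^2$.
\end{itemize}

\section{Preliminaries on theta functions and Eisenstein series}\label{sec:prelim}

\subsection{The theta multiplier}

Let $f(z,\tau)=\vartheta_1(z,\tau)/\eta(\tau)$, where $\vartheta_1$ is Jacobi's odd theta function. We quote three classical identities \cite[Ch.~10]{rademacher}, valid for $k,l\in\Z$ and $B=\mat abcd\in\SL_2(\Z)$:
\begin{align}
f(z,\tau)&=i\,\ee{\tfrac{\tau}{12}-\tfrac z2}\prod_{m=0}^\infty\bigl(1-\ee{m\tau+z}\bigr)\bigl(1-\ee{(m+1)\tau-z}\bigr),\label{eq:triple}\\
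f(z+k\tau+l,\tau)&=(-1)^{k+l}\,\ee{-\tfrac12k^2\tau-kz}f(z,\tau),\label{eq:ell}\\
f\!\left(\tfrac{z}{j_B(\tau)},B\cdot\tau\right)&=\psi^2(B)\,\ee{\tfrac{cz^2}{2j_B(\tau)}}f(z,\tau).\label{eq:mod}
\end{align}
Put $g_\br(\tau)=\ee{\frac12r_2z_\br(\tau)}f(z_\br(\tau),\tau)$. Expanding the square in the series for $\theta_\br$ shows that $\theta_\br/\eta=-\ee{\frac12r_2(1-r_1)}g_\br$, a constant multiple of $g_\br$.

\begin{lem}\label{lem:theta}
For $B\in\Gamma_\br$, we have $g_\br(B\cdot\tau)=(\psi^2\chi_\br)(B)\,g_\br(\tau)$, with $\chi_\br$ as in \eqref{eq:chi}.
\end{lem}
\begin{proof}
Since $(cr_1+dr_2)+cz_\br(\tau)=r_2j_B(\tau)$, equations \eqref{eq:equiv} and \eqref{eq:mod} give $g_{B\br}(B\cdot\tau)=\psi^2(B)g_\br(\tau)$. For $\bk\in\Z^2$, equation \eqref{eq:ell} gives
\[
g_{\br+\bk}=(-1)^{k_1+k_2}\,\ee{\tfrac12(k_2r_1-k_1r_2-k_1k_2)}g_\br.
\]
For $\bk=B\br-\br$, this says that $g_\br=\chi_\br(B)\,g_{B\br}$.
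\end{proof}

\subsection{Eisenstein series with step coefficients}

Eisenstein series of weight two do not converge absolutely, so we fix an order of summation. Since $\br\notin\Z^2$, we may choose $\bp\in\{(1,0),(0,1)\}$ with $\xi(\bp)\ne1$. For $j\in\Z$, let $L_j\subset\Z^2$ be the line parallel to $\bp$ on which the other coordinate equals $j$.

\begin{defn}
A \textit{step function} is a function $w:\Z^2\to[-2,2]$ with $w(\mathbf0)=0$ whose value changes at most six times along each row and each column of $\Z^2$. For such $w$, put
\[
E[w](\tau)=\frac1{2\pi i}\sum_{j\in\Z}\ \sum_{\bv\in L_j}\frac{w(\bv)\,\xi(\bv)}{\ell_\bv(\tau)^2},
\]
where terms with $w(\bv)=0$ are omitted.
\end{defn}

The functions $w_0$, $w_1$ and $w_0+w_1$ are step functions. So are the truncation of $w_0$ to the set $|v_1|\le T$ and the truncation of $w_1$ to the set $N(\bv)\le T$, because each of these sets meets any row or column in at most two intervals.

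\begin{lem}\label{lem:conv}
Let $w$ be a step function.
\begin{enumerate}
\item The series $E[w]$ converges locally uniformly on $\HH$. If step functions $w^T$ tend to $w$ pointwise as $T\to\infty$, then $E[w^T]\to E[w]$ locally uniformly on $\HH$.
\item If $v_1\ell_\bv(\beta')\ge0$ on the support of $w$, then $E[w]$ converges locally uniformly, and so is holomorphic, on $\CC\setminus(-\infty,\beta']$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau$ range over a compact subset $K$ of the domain in question. If $\ell_\bv(\tau)=0$ for a nonzero real vector $\bv$, then $v_1\neq0$, $\tau$ is real, and $v_1\ell_\bv(\beta')=v_1^2(\beta'-\tau)$. This cannot happen in case (1), nor in case (2) for $\bv$ in the closed cone $v_1\ell_\bv(\beta')\ge0$. By compactness and homogeneity, $|\ell_\bv(\tau)|\gg|\bv|$ on the support of $w$. Here and below, the implied constants are independent of $w$ and of $\tau\in K$.

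Hence $G(\bv)=w(\bv)/\ell_\bv(\tau)^2$, taken to be $0$ off the support of $w$, is $O((1+|\bv|)^{-2})$. Each inner sum converges absolutely, and
\[
(1-\xi(\bp))\sum_{\bv\in L_j}\xi(\bv)G(\bv)=\sum_{\bv\in L_j}\xi(\bv)\bigl(G(\bv)-G(\bv-\bp)\bigr).
\]
A term on the right with $w(\bv)=w(\bv-\bp)$ is $O((1+|\bv|)^{-3})$. There are at most six other terms, and each is $O((1+|j|)^{-2})$. The $j$-th inner sum is therefore $O((1+|j|)^{-2})$. All the assertions follow by dominated convergence, applied first on each line and then to the sum over $j$.
\end{proof}

\section{The logarithmic derivative of the $q$-Pochhammer symbol}\label{sec:poch}

The product
\[
\Pi_\br(\tau)=\prod_{k\in r_2+\Z,\ k>0}\bigl(1-\ee{k\tau-r_1}\bigr)
\]
differs from $\varpi_\br(\tau)$ by finitely many factors. Put $P=\Pi_\br/\Pi_{-\br}$.

\begin{prop}\label{prop:dlog}
On $\HH$, we have $\frac{d}{d\tau}\log P=-E[w_0]$.
\end{prop}
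\begin{proof}
For $z\in\HH$, Poisson summation applied to $k\mapsto\max(k,0)\,\ee{kz}$ gives Lipschitz's formula
\[
\sum_{k\in r_2+\Z,\ k>0}k\,\ee{kz}=\frac1{(2\pi i)^2}\sum_{v_2\in\Z}\frac{\ee{-v_2r_2}}{(z+v_2)^2}.
\]
Differentiate $\log\Pi_\br(\tau)=-\sum_{v_1\ge1}\sum_k v_1^{-1}\ee{v_1(k\tau-r_1)}$ and apply this formula with $z=v_1\tau$. The result is
\[
\frac{d}{d\tau}\log\Pi_\br(\tau)=-\frac1{2\pi i}\sum_{v_1\ge1}\ \sum_{v_2\in\Z}\frac{\xi(\bv)}{\ell_\bv(\tau)^2}.
\]
Replacing $\br$ by $-\br$ and $\bv$ by $-\bv$ gives the same expression for $\Pi_{-\br}$, with the outer sum over $v_1\le-1$. The part of the double series with $|v_1|\le T$ converges absolutely, so it may be summed in any order. Thus $\frac{d}{d\tau}\log P=-\lim_{T\to\infty}E[w_0^T]$, where $w_0^T$ is the truncation of $w_0$ to $|v_1|\le T$. Now apply Lemma~\ref{lem:conv}(1).
\end{proof}

\section{Partial zeta functions at $s=0$ and periods}\label{sec:zeta}

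The series dual to $D$ is
\[
D^*(s)=\sum_{\bv\bmod A}\frac{\xi(\bv)\sgn\ell_\bv(\beta)}{N(\bv)^s}.
\]
By \eqref{eq:equiv}, each orbit has one representative with $1\le|\ell_\bv(\beta)/\ell_\bv(\beta')|<\lambda^2$, and these representatives satisfy $N(\bv)\gg|\bv|^2$. Hence only finitely many orbits have $N(\bv)\le T$, and $D^*(s)$ converges absolutely for $\re(s)>1$. The same argument applies to $D(s)$.

\subsection{The functional equation}\label{sec:fe}

We need one case of Hecke's functional equation. We include its proof in order to fix the constant.

\begin{prop}\label{prop:fe}
The functions $D$ and $D^*$ are entire, $D(0)=0$, and $D'(0)=\frac{\delta}{2\pi i}D^*(1)$.
\end{prop}
\begin{proof}
The functions $h_0(x)=e^{-\pi x^2}$ and $h_1(x)=xe^{-\pi x^2}$ have Fourier transforms $h_0$ and $-ih_1$. For $a,b>0$, put
\[
\Theta(a,b)=\sum_{x\in X}h_0(ax)\,h_1(bx'),\qquad
\Theta^*(a,b)=\sum_{\bv\in\Z^2}\xi(\bv)\,h_0(a\ell_\bv(\beta'))\,h_1(b\ell_\bv(\beta)).
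\]
The map $\bu\mapsto(x,x')=(z_\bu(\beta),z_\bu(\beta'))$ multiplies areas by $\delta$, and it identifies $\br+\Z^2$ with $X$. In these coordinates, $\bv\bu=(x\ell_\bv(\beta')-x'\ell_\bv(\beta))/\delta$. Poisson summation therefore gives
\[
\Theta(a,b)=\frac{-i}{\delta ab}\,\Theta^*\!\left(\frac1{\delta a},\frac1{\delta b}\right).
\]
Both series are invariant under $(a,b)\mapsto(\lambda a,b/\lambda)$. Put $I(t)=\int_1^\lambda\Theta(u\sqrt t,\sqrt t/u)\frac{du}u$, and define $I^*$ from $\Theta^*$ in the same way. Then
\begin{equation}\label{eq:I}
I(t)=\frac{-i}{\delta t}\,I^*\!\left(\frac1{\delta^2t}\right).
\end{equation}
Since $h_1(0)=0$, both $I$ and $I^*$ decay exponentially as $t\to\infty$. By \eqref{eq:I}, they also decay faster than any power of $t$ as $t\to0$. Their Mellin transforms are thus entire. For $\re(s)>1$, summing over each orbit of $\langle\lambda\rangle$ gives
\[
\int_0^\infty I(t)\,t^s\frac{dt}t
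=D(s)\int_0^\infty h_0(a)\,a^s\frac{da}a\int_0^\infty h_1(b)\,b^s\frac{db}b
=\frac{\Gamma(s)}{2(2\pi)^s}\,D(s),
\]
and likewise for $I^*$ and $D^*$. Hence $D$ and $D^*$ are entire, and $D(0)=0$. Finally, by \eqref{eq:I},
\[
\frac{D'(0)}2=\int_0^\infty I(t)\frac{dt}t=-i\delta\int_0^\infty I^*(t)\,dt=\frac{-i\delta}{4\pi}\,D^*(1).\qedhere
\]
\end{proof}

\subsection{Unfolding the period}\label{sec:unfold}

\begin{prop}\label{prop:period}
For every $\tau\in\HH$, we have $\displaystyle\int_\tau^{A\cdot\tau}E[w_1](z)\,dz=D'(0)$.
\end{prop}
\begin{proof}
For $\bv\ne\mathbf0$ and $a,b\in\HH$, we have $\int_a^b\ell_\bv(z)^{-2}dz=\frac{b-a}{\ell_\bv(a)\ell_\bv(b)}$. The points $A^k\cdot\tau$ tend to $\beta$ as $k\to+\infty$ and to $\beta'$ as $k\to-\infty$. By \eqref{eq:equiv},
\begin{equation}\label{eq:orbit}
\sum_{k\in\Z}\int_\tau^{A\cdot\tau}\frac{dz}{\ell_{\bv A^k}(z)^2}
=\sum_{k\in\Z}\int_{A^k\cdot\tau}^{A^{k+1}\cdot\tau}\frac{dz}{\ell_\bv(z)^2}
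=\frac{\delta}{\ell_\bv(\beta)\ell_\bv(\beta')}.
\end{equation}
Let $w_1^T$ be the truncation of $w_1$ to $N(\bv)\le T$. Its support consists of finitely many orbits, and on each of them $|\bv A^k|$ grows exponentially with $|k|$. So $E[w_1^T]$ converges absolutely and uniformly on the path of integration, and we may integrate it orbit by orbit. Since $\xi$ and $w_1$ are constant on orbits, \eqref{eq:orbit} gives
\[
\int_\tau^{A\cdot\tau}E[w_1^T](z)\,dz
=\frac\delta{2\pi i}\sum_{\substack{\bv\bmod A\\N(\bv)\le T}}\frac{\xi(\bv)\sgn\ell_\bv(\beta)}{N(\bv)}.
\]
As $T\to\infty$, the left side tends to $\int_\tau^{A\cdot\tau}E[w_1](z)\,dz$ by Lemma~\ref{lem:conv}(1). Hence the Dirichlet series for $D^*$ converges at $s=1$. By Abel's theorem, its sum there is $\lim_{s\to1^+}D^*(s)=D^*(1)$. Proposition~\ref{prop:fe} completes the proof.
\end{proof}

\section{Proofs of the main theorems and concluding remarks}\label{sec:end}

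\subsection{Completing the proof of Theorem~\ref{thm:coset}}\label{sec:proofcoset}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
The assertions about $D$ are in Proposition~\ref{prop:fe}. The step function $w_0+w_1$ vanishes wherever $v_1\ell_\bv(\beta')<0$. By Lemma~\ref{lem:conv}(2), $E[w_0+w_1]$ has a holomorphic primitive $H$ on the simply connected domain $\CC\setminus(-\infty,\beta']$, which contains $\beta$. By Proposition~\ref{prop:dlog},
\[
\frac d{d\tau}\log P=E[w_1]-E[w_0+w_1].
\]
Integrating from $\tau$ to $A\cdot\tau$ and using Proposition~\ref{prop:period}, we obtain
\begin{equation}\label{eq:P}
\frac{P(A\cdot\tau)}{P(\tau)}=\exp\bigl(D'(0)-H(A\cdot\tau)+H(\tau)\bigr)\qquad(\tau\in\HH).
\end{equation}

For $k\in r_2+\Z$, the number $k\beta-r_1$ is not an integer, because $\beta$ is irrational and $\br\notin\Z^2$. So the entire functions $1-\ee{\pm(k\tau-r_1)}$ do not vanish at $\beta$. The products $\varpi_\br$ and $\Pi_\br$ differ by finitely many of these factors. By \eqref{eq:triple}, so do $g_\br$ and $\Pi_\br\Pi_{-\br}$, apart from the exponential of a linear function of $\tau$. Since $\Pi_\br^2=\Pi_\br\Pi_{-\br}P$, it follows that
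\[
\varpi_\br^2=M\,g_\br\,P,
\]
where $M$ is meromorphic on $\CC$, and finite and nonzero at $\beta$. Lemma~\ref{lem:theta} and \eqref{eq:P} now give, for $\tau\in\HH$,
\[
\SF^\br_A(\tau)^2=(\psi^2\chi_\br)(A)\,\frac{M(A\cdot\tau)}{M(\tau)}\,\exp\bigl(D'(0)-H(A\cdot\tau)+H(\tau)\bigr).
\]
Since $A\cdot\beta=\beta$, the right side is holomorphic and nonzero on a small disc about $\beta$. One of its two holomorphic square roots agrees with $\SF^\br_A$ on the upper half of the disc, and this is the required continuation. Setting $\tau=\beta$ proves the formula.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

It remains to rewrite a sum over ideals as a sum over a coset. We now use the notation of Theorem~\ref{thm:main}, and we define $X$ and $D$ as in Theorem~\ref{thm:coset}, so that $\alpha X=\gamma+\fb\fm$. Since $\fA$ is not a zero class, $\gamma\notin\fb\fm$. Thus $\br\notin\Z^2$, and Theorem~\ref{thm:coset} applies.

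\begin{lem}\label{lem:ray}
Let $x,y\in\fb$ be nonzero. The ideals $x\fb^{-1}$ and $y\fb^{-1}$ lie in the same class modulo $\fm\Sigma$ if and only if there is $u\in\OO^\times$ such that $ux-y\in\fb\fm$ and $ux/y$ is positive at the places in $\Sigma$.
\end{lem}
\begin{proof}
Given $u$, take $\fc=\fb^{-1}$, $x_1=ux$ and $x_2=y$ in the definition of a ray class. Conversely, let $x\fb^{-1}=x_1\fc$ and $y\fb^{-1}=x_2\fc$ as in that definition. Then $t=y/x_2$ generates $\fb\fc\subseteq\OO_S$, and $tx_1=ux$ for some $u\in\OO^\times$. So $ux/y=x_1/x_2$, and $ux-y=t(x_1-x_2)$ lies in $\fb\cap\fm\OO_S$. Elements of $S$ are units modulo $\fm$, so $(ux-y)\fb^{-1}\subseteq\OO\cap\fm\OO_S=\fm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=\{u\in\OO^\times:uX=X,\ u'>0\}$, and let $U^+$ be its subgroup of totally positive elements. By Lemma~\ref{lem:ray}, the integral ideals in $\fA$ are the $\alpha x\fb^{-1}$ with $x\in X$ and $x'>0$, and the ideal determines $x$ up to $U$. The class $\fR\fA$ is described in the same way by $-X$, or equivalently by the $x\in X$ with $x'<0$. Since $\Nm(\alpha x\fb^{-1})=C|xx'|$ for a constant $C>0$, we get
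\begin{equation}\label{eq:ZU}
Z_{\fm\infty_2}(s,\fA)=C^{-s}\sum_{x\in X/U}\frac{\sgn(x')}{|xx'|^s}.
\end{equation}

Next we show that $n=[U:U^+]$. Every class modulo $\fm\infty_1\infty_2$ contains an integral ideal, because each denominator in $S$ has a totally positive multiple in $1+\fm$. So $\phi^{-1}(\fA)$ consists of the classes of the $\alpha x\fb^{-1}$ with $x\in X$ and $x'>0$. Both signs of $x$ occur. By Lemma~\ref{lem:ray}, the class depends only on this sign, and the two signs give the same class exactly when $U\ne U^+$. Hence $n=[U:U^+]$.

A totally positive $u\in F$ with $uX=X$ preserves $\beta\Z+\Z$, so $u\col\beta1=B\col\beta1$ for some $B\in\SL_2(\Z)$. By \eqref{eq:equiv}, the condition $uX=X$ then says that $B\in\Gamma_\br$. The group of all such $u$ is therefore $\langle\lambda\rangle$. An element of norm one in $\OO$ is a unit of $\OO$, so $U^+=\langle\lambda\rangle\cap\OO=\langle\lambda^\kappa\rangle$. Summing over $X/U^+$ in place of $X/U$ in \eqref{eq:ZU} gives
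\[
n\,Z_{\fm\infty_2}(s,\fA)=\kappa\,C^{-s}D(s).
\]
Since $D(0)=0$, we have $nZ'_{\fm\infty_2}(0,\fA)=\kappa D'(0)$. Theorem~\ref{thm:coset} now gives both the continuation and \eqref{eq:main}.

Finally, $\lambda\fb\fm=\fb\fm$, so $\lambda\in\OO$ if $\fm$ is invertible. Suppose instead that $\fA$ is primitive. The ideal $(\fa+\fm)\OO_S$ is the same for all $\fa\in\fA$, so it equals $\OO_S$. Then $\gamma\fb^{-1}+\fm$ contains $\fm$ and an element of $S$, and hence equals $\OO$. Since $\lambda\gamma\in\alpha X\subseteq\fb$, we get $\lambda\fb=\lambda\gamma\OO+\fb\fm\subseteq\fb$, and again $\lambda\in\OO$. In both cases $\kappa=1$.
\end{proof}

\subsection{Example}\label{sec:example}

We compare our normalizations with the example in \cite[\S8.3]{kopp}, and then show that $\kappa$ cannot be dropped. Take
\[
\beta=\sqrt3,\qquad\br=\col{0}{-1/5},\qquad A=\mat{26}{45}{15}{26},\qquad\lambda=26+15\sqrt3.
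\]
These data arise from $\OO=\fb=\Z[\sqrt3]$, $\fm=5\OO$, $\alpha=5$ and $\gamma=-\sqrt3$, with $n=\kappa=1$. Here $\psi^2(A)=i$ and $A\br-\br=\col{-9}{-5}$, so \eqref{eq:chi} gives $\chi_\br(A)=\ee{2/5}$. Thus
\[
\SF^\br_A(\sqrt3)^2=\ee{-7/20}\exp\bigl(D'(0)\bigr).
\]
This agrees with the value found in \cite{kopp}, where $\exp(D'(0))=5.5406\ldots$ is computed.

The same $\beta$, $\br$ and $A$ also arise from $\OO=\fb=\Z[2\sqrt3]$, the non-invertible ideal $\fm=10\Z[\sqrt3]$, $\alpha=10$ and $\gamma=-2\sqrt3$. Again $n=1$. Now $\lambda\notin\OO$, while $\lambda^2=1351+780\sqrt3\in\OO$, so $\kappa=2$. The right side of \eqref{eq:main} is unchanged, but $Z'_{\fm\infty_2}(0,\fA)$ has doubled.

The need for $\kappa$ does not rest on a numerical value. The same doubling occurs for every primitive class of $\Z[\sqrt3]$ modulo $5\infty_2$, and the derivatives $Z'_{5\infty_2}(0,\fA)$ of these classes cannot all vanish. Indeed, $\fR$ is nontrivial, and a ray class character $\omega$ with $\omega(\fR)=-1$ has conductor $5\infty_2$. Since $L(1,\overline\omega)\ne0$, the functional equation shows that $L(s,\omega)=\frac12\sum_\fA\omega(\fA)Z_{5\infty_2}(s,\fA)$ has a simple zero at $s=0$.

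\end{document}
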